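# The AND-OR tree lower bound by a single symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof that $\mathrm{AND}_m\circ\mathrm{OR}_n$ has approximate degree $\Omega(\sqrt{mn})$, which is tight. We average the approximating polynomial over one explicit one-parameter family of distributions and apply Markov's inequality to the resulting univariate polynomial. The only computation uses the mean and variance of a binomial distribution.

## 1. The result and earlier proofs

The AND-OR tree is the function
$$\mathrm{AND}_m\circ \mathrm{OR}_n(x)=\bigwedge_{i=1}^m\bigvee_{j=1}^n x_{ij}.$$
We call the $n$ inputs of each OR gate a *block*.

A real polynomial $p$ *approximates* a Boolean function $f$ if
$$0\le p(x)\le 1\quad\text{and}\quad |p(x)-f(x)|\le \tfrac1{10}\qquad\text{for every Boolean input }x.$$
The approximate degree $\widetilde{\deg}(f)$ is the least degree of such a polynomial. Other constant error thresholds change it by only a constant factor. The appendix recalls the standard argument for this.

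**Theorem.** For all $m,n\ge1$,
$$\widetilde{\deg}(\mathrm{AND}_m\circ \mathrm{OR}_n)\ \ge\ \sqrt{mn/10}.$$

A matching $O(\sqrt{mn})$ upper bound follows from the quantum algorithm of Høyer, Mosca and de Wolf [HMW].

### Earlier proofs

The bound $\Omega(\sqrt{mn})$ was first proved in 2013, independently by Sherstov and by Bun and Thaler. The question had been open since the work of Nisan and Szegedy [NS]. The tight and nearly tight proofs that I know of are listed below.

| Source | Bound | Main ingredients |
|---|---|---|
| Sherstov [She]; Bun and Thaler [BT] | $\Omega(\sqrt{mn})$ | LP duality, a one-sided dual witness for OR, and composition with the bound for AND |
| Ben-David, Bouland, Garg and Kothari [BBGK] | $\Omega(\sqrt{mn})$ | A quantum algorithm for group testing and Sherstov's composition theorem for XOR |
| Bogdanov [Bog]; Bogdanov, Mande, Thaler and Williamson [BMTW] | $\Omega(\sqrt{mn})$ | A Fourier-analytic dual witness for AND, followed by composition |
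| Huang and Viola [HV] | $\Omega(\sqrt{mn})$ | The dual formulation by $k$-wise indistinguishable distributions |
| Kretschmer [Kre] | $\Omega(\sqrt{mn}/\log m)$ | Bernoulli averaging, Laurent polynomial symmetrization, and a reduction to the bound for OR |
| Aaronson, Ben-David, Kothari, Rao and Tal [ABKRT] | $\Omega(\sqrt{mn})$ | The theorem that spectral sensitivity lower bounds approximate degree, and an eigenvalue bound |
| Pednekar and Podder [PP], warm-up | $\Omega(\sqrt{mn/\log 2m})$ | Bernoulli averaging, higher-order Markov inequalities, and the bound for AND |
| Pednekar and Podder [PP], main theorem | $\Omega(\sqrt{mn})$ | A family of unitaries built from a dual witness, squarefree extraction, and Taylor truncation |

Several of these papers prove much more. In particular, [ABKRT] covers all read-once formulas, and [PP] covers all compositions of total functions.

### What is new

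The contribution is the proof. To my knowledge, it is the first to obtain the tight bound by direct symmetrization to one variable. It has the same two steps as the Nisan–Szegedy proof for a single OR gate: average, then apply Markov's inequality. It uses no duality, matrices or composition theorem, and it does not assume the lower bound for OR or AND.

The only outside result is the following classical inequality (see [Che]), rescaled to the unit interval.

**Markov's inequality.** If a real polynomial $q$ of degree at most $d$ maps $[0,1]$ into $[0,1]$, then $|q'(t)|\le d^2$ for all $t\in[0,1]$.

The appendix shows how to replace even this citation by a few lines.

## 2. The proof

Let $p$ be a polynomial of degree $d$ that approximates $f=\mathrm{AND}_m\circ\mathrm{OR}_n$, and put $N=mn$. We may assume that $p$ is multilinear.

**The distribution.** Write $|y|$ for the Hamming weight of $y\in\{0,1\}^n$. For $0<t<1$, reweight $n$ independent coins of bias $t$ by the squared deviation of their sum:
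$$\mu_t(y)=t^{|y|}(1-t)^{n-|y|}\cdot\frac{(|y|-nt)^2}{nt(1-t)}.$$
This is a probability distribution, because the sum of the coins has mean $nt$ and variance $nt(1-t)$.

Fix a set $S$ of $k\ge1$ coordinates. The independent coins are all $1$ on $S$ with probability $t^k$. Given this event, $|y|-nt$ has mean $k(1-t)$ and variance $(n-k)t(1-t)$. Hence
$$\mathbb E_{y\sim\mu_t}\prod_{j\in S}y_j
=t^k\cdot\frac{k^2(1-t)^2+(n-k)t(1-t)}{nt(1-t)}
=\frac{k^2t^{k-1}(1-t)+(n-k)t^k}{n},\tag{1}$$
which is a polynomial in $t$ of degree at most $k$.

**Averaging.** Draw the $m$ blocks of $x$ independently from $\mu_t$, and let $q(t)=\mathbb E\,p(x)$. The expectation of each monomial of $p$ factors over the blocks. So by (1), $q$ is a polynomial of degree at most $d$.

A block is all zero with probability $\mu_t(0^n)=nt(1-t)^{n-1}$. Therefore $\mathbb E f(x)$ equals the polynomial
$$F(t)=\bigl(1-nt(1-t)^{n-1}\bigr)^m.$$
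Since $p$ approximates $f$,
$$0\le q(t)\le1\qquad\text{and}\qquad|q(t)-F(t)|\le\tfrac1{10}.$$
These inequalities hold for $0<t<1$, and by continuity on all of $[0,1]$.

**Applying Markov's inequality.** We have $F(0)=1$. Since $(1-1/N)^{n-1}\ge(1-1/N)^{N-1}\ge 1/e$, we also have
$$F(1/N)\le\Bigl(1-\frac1{em}\Bigr)^m\le e^{-1/e}<0.7.$$
It follows that
$$q(0)\ge0.9\qquad\text{and}\qquad q(1/N)\le0.8.\tag{2}$$
By the mean value theorem, $|q'(t)|\ge N/10$ for some $t\in(0,1/N)$. Markov's inequality gives $d^2\ge N/10$. ∎

## 3. Remarks

**Unequal fan-ins.** The same proof gives degree at least $\sqrt{N/10}$ for an AND of ORs on disjoint blocks of any sizes $n_1,\dots,n_m\ge1$, where $N=\sum_i n_i$. Draw each block from the distribution $\mu_t$ for its own size, with a common $t$. Then
$$F(t)=\prod_i\bigl(1-n_it(1-t)^{n_i-1}\bigr),\qquad F(1/N)\le\prod_i e^{-n_i/(eN)}=e^{-1/e},$$
and nothing else changes. This recovers the $\Omega(\sqrt N)$ bound for all read-once CNFs and, by negation, all read-once DNFs [BBGK, Bog, BMTW].

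**Why no logarithm is lost.** Averaging over independent coins also preserves degree. This is the symmetrization used in [Kre], which credits it to folklore and to Shi. With independent coins, however, the bias must be about $(\log m)/n$ before all $m$ blocks are likely to be nonzero. That is the source of the logarithm.

Under $\mu_t$, as $t\to0$, every block has weight exactly one, so $f=1$ with certainty. As $t$ increases, each block becomes zero at rate $n$. The expectation of $f$ therefore drops by a constant within distance $1/(mn)$ of the endpoint, which is where Markov's inequality is sharp.

**Where the distribution comes from.** Take the uniform superposition of the strings of weight one, rotate every qubit by an angle $\theta$, and measure. The outcome has distribution $\mu_t$ with $t=\sin^2\theta$. This construction was suggested by the spectral viewpoint of [ABKRT].

Pednekar and Podder [PP, Section 3.2] use a closely related family for promise threshold functions. They rotate a superposition of two adjacent Hamming layers, use a separate angle for each block, and analyze the multivariate Taylor series of the resulting trigonometric polynomial. Here a single layer and a single parameter suffice, and identity (1) makes the rotations unnecessary.

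## Appendix: two standard facts

Neither fact is new. They are included so that the lower bound can be checked without consulting any reference.

**A. The error constants do not matter.** Fix $0<\alpha<\beta<1$. Suppose, as in [Kre], that $p\in[0,\alpha]$ on $f^{-1}(0)$ and $p\in[\beta,1]$ on $f^{-1}(1)$. Let $r=\lceil10/(\beta-\alpha)^2\rceil$ and
$$A(z)=\Pr\bigl[\mathrm{Bin}(r,z)\ge r(\alpha+\beta)/2\bigr].$$
This is a polynomial of degree at most $r$ that maps $[0,1]$ into $[0,1]$. By Chebyshev's inequality, $A\le1/10$ on $[0,\alpha]$ and $A\ge9/10$ on $[\beta,1]$. So $A\circ p$ approximates $f$ in our sense, and the theorem gives $\deg p\ge\sqrt{mn/10}\,/\,r$.

If we assume only that $|p-f|\le1/3$, apply this argument to $(3p+1)/5$ with $\alpha=2/5$ and $\beta=3/5$.

**B. Finishing without Markov's inequality.** We use the classical Fejér-kernel proof of Bernstein's inequality, which goes back to F. Riesz. Let $q$ be as in Section 2, and note that $d\ge1$ by (2). The function
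$$T(\phi)=2q\bigl(\sin^2(\phi/2)\bigr)-1$$
is a linear combination of $\cos k\phi$ for $0\le k\le d$, and $|T|\le1$.

The kernel $K(u)=\frac1d\bigl|\sum_{j=0}^{d-1}e^{iju}\bigr|^2$ is nonnegative and has mean $1$. Expanding the square and taking the imaginary part of $e^{idu}K(u)$ gives
$$d\,K(u)\sin (du)=\sum_{k=0}^{2d}\min(k,2d-k)\sin (ku).$$
By orthogonality, checking each $\cos k\phi$ separately,
$$T'(\phi)=\frac{d}{\pi}\int_0^{2\pi}T(\phi+u)\,K(u)\sin (du)\,\mathrm du.$$
Thus $|T'|\le2d$. By (2), $T$ changes by at least $1/5$ between $\phi=0$ and $\phi=2\arcsin(N^{-1/2})\le\pi/\sqrt N$. Hence $d\ge\sqrt N/(10\pi)$.
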